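\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Folded surfaces and hyperbolic area}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Turaev's function $\theta$ on $H_2(M;\Qq/\Zz)$ is a torsion analogue
of the Thurston norm. We show that for a closed hyperbolic 3-manifold
it equals the least area of a cycle modulo $\Zz$, up to a factor
controlled, with optimal exponent, by the shortest geodesic. On
classes of order two we determine $1+\theta$ up to a universal factor.
We also answer two questions of Turaev: $\theta$ need not be
continuous, and it is not determined by Heegaard Floer homology, even
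for L-spaces.
\end{abstract}

\maketitle

\section{Introduction}

The Thurston semi-norm \cite{th} of a 3-manifold $M$ is defined by
embedded surfaces, but it can be recovered in three other ways. It may
be computed with singular surfaces \cite{ga}. It is determined by
Floer homology \cite{os1,km}. For hyperbolic $M$, it is comparable
with the least area of a cycle \cite{bsv,bd}.

Turaev \cite{tu} extended Thurston's construction to coefficients in
$\Qq/\Zz$. His function $\theta:H_2(M;\Qq/\Zz)\to\Rr_+$ is the least
normalized complexity of a folded surface in a given class. On a
rational homology sphere it is twice the minimal rational genus of a
knot in the corresponding class of $H_1(M)$. Turaev proved that
$\theta$ is upper semi-continuous and estimated it from below by
torsions. He asked whether it is continuous and whether it can be
computed from Floer homology. Ni and Wu \cite{nw} found a lower bound
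in terms of correction terms, which is exact for lens spaces. To our
knowledge, no general description of $\theta$ has been available, even
an approximate one.

We show that the geometric description of the Thurston norm extends to
$\theta$. Let $M$ be closed and hyperbolic, and let $\sigma(M)$ be the
minimum of $1$ and the length of its shortest closed geodesic. For
$x\in H_2(M;\Qq/\Zz)$, let $A(x)$ be the infimum of the areas of the
cycles representing $x$, each simplex being weighted by the distance
from its coefficient to $\Zz$. Our main result (Theorems \ref{below}
and \ref{above}) is that
\begin{equation}\label{main}
\frac{1}{2\pi}\,A(x)\ \leq\ \theta(x)\ \leq\
\frac{C}{\sqrt{\sigma(M)}}\,A(x),
\end{equation}
where $C$ is a universal constant. It depends neither on the volume of
$M$ nor on the order of $x$. The exponent $1/2$ cannot be lowered. The
left inequality follows by straightening. The substance is in the
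right one, which converts an arbitrary cycle of small area into an
embedded folded surface with a single singular circle.

For classes of order two we identify the contribution of the short
geodesics. To each deep Margulis tube $V$ we attach an integer $n_V$,
computed by a continued fraction from the complex length of its core.
Let $E(x)$ be the sum of $A(x)$ and of the numbers $n_V$ over the tubes
on which $x$ is non-trivial. Then (Theorem \ref{two})
\begin{equation}\label{main2}
C^{-1}E(x)-1\ \leq\ \theta(x)\ \leq\ C\,E(x),
\end{equation}
again with a universal constant. We do not know the analogous formula
for classes of higher order.

The exact descriptions of the Thurston norm do not extend, and both
questions of Turaev have negative answers. We construct a closed
aspherical manifold and a class $x$ with $\theta(x)=3/2$, while
$\theta$ tends to at most $1$ along a sequence converging to $x$
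(Theorem \ref{jump}). In the same example, singular folded surfaces do
better than embedded ones. We also give pairs of L-spaces with the same
graded Heegaard Floer homology whose functions $\theta$ differ by
arbitrarily large amounts (Theorem \ref{floer}).

Section \ref{s2} recalls the function $\theta$ and restates its
definition. The two halves of \eqref{main} are proved in Sections
\ref{s3} and \ref{s4}, and \eqref{main2} is proved in Section
\ref{s5}. Section \ref{s6} contains the counterexamples and can be read
directly after Section \ref{s2}. Section \ref{s7} collects some
consequences and questions.

All 3-manifolds are oriented, and $M$ is always closed and connected.
We identify $H_2(M;\Qq/\Zz)$ with
$H^1(M;\Qq/\Zz)=\Hom(H_1(M),\Qq/\Zz)$. The distance from
$a\in\Qq/\Zz$ to $0$ is denoted $|a|$. The letter $C$ stands for
positive universal constants, which may change from line to line.

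\section{Folded surfaces and lifts}\label{s2}

\subsection{The function $\theta$}
For a compact surface $S$, orientable or not, $\chi_-(S)$ is the sum of
$\max(-\chi,0)$ over its components. A \emph{simple folded surface} $X$
is obtained from a circle $K$ and a compact oriented surface $X_\cut$
by attaching $\partial X_\cut$ to $K$ along a covering of total degree
$i_X>0$. The chain $X/i_X$ is a cycle modulo $\Zz$, whose class is
denoted $[X]$. Put $\chi_-(X)=\chi_-(X_\cut)$. Then
$$\theta(x)=\inf\ \chi_-(X)/i_X,$$
where $X$ runs over the simple folded surfaces embedded in $M$ with
$[X]=x$. (The case of exactly two sheets along $K$ is excluded in
\cite{tu}. This is immaterial, since the sheets can be doubled.)

We write $\Vert\cdot\Vert$ for the Thurston semi-norm, and use the same
letter for a class in $H_2(M;\Qq)$ and its reduction modulo $\Zz$. We
need the following results of \cite{tu}.

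\smallskip
(i) For $y\in H_2(M;\Qq)$ we have $\theta(y)\leq\Vert y\Vert$. For $X$
as above and $y\in H_2(M-K;\Qq)$ we have
$\theta([X]+y)\leq\chi_-(X)/i_X+\Vert y\Vert_{M-K}$ (Lemmas 3.1 and
3.2).

(ii) Give each coset of $H_2(M;\Qq)/H_2(M)$ in $H_2(M;\Qq/\Zz)$ the
quotient topology, and declare the cosets open. Then $\theta$ is upper
semi-continuous (Lemma 3.4).

(iii) If $K$ is replaced by a link with $k\geq1$ components, all of the
same degree $i_X$, then $\theta([X])\leq\chi_-(X)/i_X+k-1$ (Section
7.1).

\subsection{Lifts}
Let $N$ be a compact 3-manifold whose boundary consists of tori. A
\emph{lift} of $x\in H^1(N;\Qq/\Zz)$ is a pair $(L,\omega)$, where $L$
is a link in the interior of $N$, possibly empty, and
$\omega\in H^1(N-L;\Qq)$ is a class which reduces to $x$ modulo $\Zz$
and takes the value $\pm1$ on each meridian of $L$. We denote by
$\Vert\omega\Vert$ its Thurston norm in the exterior of $L$, and by
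$|L|$ the number of components of $L$. The \emph{cost} of the lift is
$\Vert\omega\Vert+|L|$.

A norm-minimizing surface may be chosen to meet each boundary torus in
coherently oriented parallel essential curves. Hence lifts that agree
on a common boundary torus can be glued, and the cost of the result is
at most the sum of the costs.

\begin{lemma}\label{lift}
Every lift $(L,\omega)$ of $x\in H^1(M;\Qq/\Zz)$ satisfies
$$\theta(x)\leq\Vert\omega\Vert+\max(|L|-1,0).$$
Moreover, $\theta(x)$ is the minimum of $\Vert\omega\Vert$ over the
lifts in which $L$ is a knot.
\end{lemma}

\begin{proof}
If $L$ is empty, apply (i). Otherwise take $n\geq3$ with $n\omega$
integral and a norm-minimizing surface dual to $n\omega$ with coherent
boundary. Extend it radially to $L$. We get a folded surface in the
class $x$, of degree $n$ along each component of $L$, and (iii)
applies.

Conversely, a simple folded surface $X$ representing $x$ defines a lift
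$(K,\omega)$, with $i_X\omega$ dual to $X_\cut$. Clearly
$\Vert\omega\Vert\leq\chi_-(X)/i_X$. If $x$ has order $n$, then
$n\omega$ is integral for every lift. So all the norms lie in
$\frac1n\Zz$, and the infimum is attained.
\end{proof}

\subsection{Classes of order two}\label{ordertwo}
The classes $x$ with $2x=0$ form the subgroup $H_2(M;\Zz/2)$. They are
represented by closed embedded surfaces $\Sigma$, not necessarily
orientable. The parity of $\chi(\Sigma)$ depends only on $x$, since it
is the value of the cube of the dual class \cite{bw}. Put
$b(\Sigma)=\dim H_1(\Sigma;\Zz/2)$. Surgery along a disk preserves the
class of $\Sigma$ and increases neither $\chi_-(\Sigma)$ nor
$b(\Sigma)$. The next lemma is essentially known; compare
\cite[Section 7]{lrs}.

\begin{lemma}\label{closed}
If $2x=0$, then $2\theta(x)$ is the minimum of $\chi_-(\Sigma)$ over
the closed embedded surfaces $\Sigma$ that represent $x$ and have at
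most one non-orientable component.
\end{lemma}

\begin{proof}
Given $\Sigma$, take a simple closed curve $K\subset\Sigma$ dual to
$w_1(\Sigma)$, empty if $\Sigma$ is orientable. Orient $\Sigma-K$ so
that the orientation changes across $K$. This surface is dual to
$2\omega$ for a lift $(K,\omega)$. Hence
$2\theta(x)\leq\chi_-(\Sigma)$.

Conversely, take a lift $(K,\omega)$ with $\Vert\omega\Vert=\theta(x)$.
The class $2\omega$ is integral. A norm-minimizing surface dual to it,
with coherent boundary, meets a meridian of $K$ twice. It is closed up
by an annulus or a M\"obius band with core $K$. This does not increase
$\chi_-$, and only the component containing $K$ can be non-orientable.
\end{proof}

\section{Estimates from below}\label{s3}

In Sections \ref{s3}--\ref{s5} the manifold $M$ is hyperbolic. The
\emph{weighted area} of a piecewise smooth singular 2-chain
$\sum c_i\Delta_i$ with $c_i\in\Qq/\Zz$ is $\sum|c_i|\area(\Delta_i)$.
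The weighted length of a 1-chain is defined in the same way. Thus
$A(x)$ is the infimum of the weighted areas of the cycles representing
$x$. Obviously $A(x+y)\leq A(x)+A(y)$.

The following estimate is the usual straightening argument of Gromov
and Thurston. Calegari and Gordon \cite{cg} use pleated surfaces for a
similar purpose.

\begin{thm}\label{below}
For any simple folded surface $X$ and any continuous map $f:X\to M$,
$$A(f_*[X])\leq2\pi\,\chi_-(X)/i_X.$$
In particular, $A(x)\leq2\pi\,\theta(x)$ for all
$x\in H_2(M;\Qq/\Zz)$.
\end{thm}

\begin{proof}
After a homotopy, $f$ maps $K$ to a closed geodesic at constant speed,
or to a point. Let $\Gamma=f(K)$. Given $\varepsilon>0$, represent the
fundamental class of $(X_\cut,\partial X_\cut)$ by a rational relative
cycle of $\ell^1$-norm less than $2\chi_-(X)+\varepsilon$. Map it to
$M$ and straighten it. Every simplex of its boundary lifts to a single
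geodesic line or point in the universal cover, so the straightening
homotopy keeps the boundary in $\Gamma$. Straight triangles have area
less than $\pi$. We obtain a relative cycle $z$ of $(M,\Gamma)$ with
area at most $\pi(2\chi_-(X)+\varepsilon)$, such that $z/i_X$
represents the image of $f_*[X]$ in $H_2(M,\Gamma;\Qq/\Zz)$. Adding to
$z/i_X$ a 2-chain in $\Gamma$ gives a cycle representing $f_*[X]$. The
added chain has zero area.
\end{proof}

\section{Estimates from above}\label{s4}

We build a lift of $x$ separately over the thick part of $M$ and over
the tubes. The first two subsections provide the two constructions.

\subsection{Lifts from cocycles}
Let $N$ be as in Section \ref{s2}, with a simplicial triangulation. For
a cocycle $c\in Z^1(N;\Qq/\Zz)$, put
$$|c|=\sum_{\Delta}\ \sum_{e\subset\Delta}|c(e)|,$$
where $\Delta$ runs over the tetrahedra and $e$ over their edges.

\begin{lemma}\label{cocycle}
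Suppose that $|c(e)|<1/4$ for all edges $e\subset\partial N$. Then for
any $\varepsilon>0$ the class of $c$ has a lift $(L,\omega)$ of cost at
most $3|c|+\varepsilon$. The restriction of $\omega$ to $\partial N$ is
represented by the lifts of the values $c(e)$ to $(-1/4,1/4)$.
\end{lemma}

\begin{proof}
Adding an arbitrarily small rational coboundary, we may assume that $c$
never takes the values $0$ and $1/2$. Choose $n$ with $nc=0$. On a
simplex with vertices $v_0,v_1,\dots$, let $s$ be the affine complex
function with $s(v_k)=\exp(2\pi i\,c(v_0v_k))$. A different choice of
$v_0$ multiplies $s$ by an $n$-th root of unity. So $s^n$ is a well
defined function on $N$. Let $L$ be its zero set.

No edge meets $L$. A triangle meets $L$ if and only if the lifts to
$(-1/2,1/2)$ of the values of $c$ on its sides add up to $\pm1$, and
the intersection is then transverse. Hence $L$ misses $\partial N$ and
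meets each tetrahedron in at most one segment, joining two faces. Thus
$L$ is a link. Each tetrahedron meeting $L$ contributes at least $1$ to
$|c|$, so $|L|\leq|c|$.

Let $\omega$ be the class of $(2\pi n)^{-1}d\arg s^n$. Its integral
over an edge $e$ is the lift of $c(e)$ to $(-1/2,1/2)$. Hence
$(L,\omega)$ is a lift with the stated boundary values. The preimage
$S$ of a generic ray under $s^n$ is dual to $n\omega$, and meets an
edge $e$ in $n|c(e)|$ points. In each tetrahedron, $S$ consists of
convex polygons. Each of them is a plane section of the tetrahedron, or
the part of such a section on one side of $L$. It has a corner on an
edge of the tetrahedron, and at most four sides in the faces. So $S$ is
made of at most $n|c|$ disks, glued along at most $2n|c|$ pairs of
sides. Therefore $\chi_-(S)\leq2n|c|$ and $\Vert\omega\Vert\leq2|c|$.
\end{proof}

\subsection{Lifts over a solid torus}
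The cost of the next construction is independent of how the meridian
is twisted relative to any given basis of the boundary torus.

\begin{lemma}\label{torus}
Let $V$ be a solid torus with meridian $\mu$, and let
$\omega_0\in H^1(\partial V;\Qq)$ take an integer value $j$ on $\mu$.
Then $\omega_0$ is the restriction of a lift over $V$ of cost at most
$3|j|/2$.
\end{lemma}

\begin{proof}
If $j=0$, then $\omega_0$ extends over $V$, and the extension has norm
$0$. Let $j\neq0$ and choose a longitude $\lambda$. Write
$\omega_0=\omega_1+\kappa$, where $\kappa$ is integral,
$\omega_1(\mu)=0$, and $-1/2\leq\omega_1(\lambda)\leq1/2$. Let $L$ be a
system of coherently oriented parallel curves dual to $\kappa$ on a
concentric torus inside $V$. It meets a meridian disk in $|j|$ points,
so $|L|\leq|j|$. The annuli joining $L$ to $\partial V$ extend $\kappa$
to a class of norm $0$ on $V-L$, with value $\pm1$ on the meridians of
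$L$. The class $\omega_1$ extends as $\pm\omega_1(\lambda)$ times the
punctured meridian disk, which has norm at most $|j|/2$. Take the sum
of the two extensions.
\end{proof}

\subsection{The geometry of the tubes}\label{tubes}
Fix a Margulis constant. For each component of the thin part of $M$ of
radius $R>2$, let $V$ be the concentric solid torus of radius $r=R-1$.
We call these solid tori the \emph{tubes} of $M$, and denote by $N$ the
closure of their complement. Every point of $N$ is within distance $2$
of the thick part. The tori $\partial V$ have disjoint collars of width
$1$ in $N$, and their principal curvatures are bounded. Thus the
manifolds $N$ have uniformly bounded geometry. Note that
$H_1(N)\to H_1(M)$ is onto, so a class $x$ is determined by its
restriction to $N$.

Let $\ell$ be the length of the core of $V$, let $a$ be the area of the
flat torus $\partial V$, and let $|\beta|$ denote the flat length of a
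class $\beta\in H_1(\partial V)$. We have $a=2\pi\ell\sinh r\cosh r$
and $|\mu|=2\pi\sinh r$. Since $V$ lies in the thin part,
$\ell\cosh r\leq C$. All closed geodesics of $\partial V$ have length
at least $C^{-1}$. Hence
\begin{equation}\label{tube}
C^{-1}\leq a\leq C/\ell,\qquad |\mu|^2\leq2\pi a/\ell.
\end{equation}
Choose a reduced basis $e_1,e_2$ of the lattice $H_1(\partial V)$. The
angle between $e_1$ and $e_2$ lies in $[\pi/3,2\pi/3]$, so
\begin{equation}\label{basis}
C^{-1}\leq|e_i|\leq Ca,\qquad
|p|\,|e_1|+|q|\,|e_2|\leq C\,|pe_1+qe_2|\quad(p,q\in\Zz).
\end{equation}

We use two standard facts. First, compact 3-manifolds of uniformly
bounded geometry, with uniform collars, have simplicial triangulations
whose simplices are uniformly bi-Lipschitz to the standard one; the
edges may be taken shorter than any fixed positive number
\cite{cms,bo}. Secondly, by the deformation theorem, a relative 2-cycle
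of weighted area $w$ is then dual to a cocycle $c$ with $|c|\leq Cw$.
To obtain $c$, pass to the double and push the cycle into the dual
2-skeleton by radial projections from well chosen points of the dual
3-cells. The coefficient group plays no role in this argument; compare
\cite{wh}.

\subsection{The main estimate}

\begin{thm}\label{above}
There is a constant $C$ such that for every closed hyperbolic
3-manifold $M$ and every $x\in H_2(M;\Qq/\Zz)$,
$$\theta(x)\leq C\,\sigma(M)^{-1/2}A(x).$$
\end{thm}

\begin{proof}
Put $\sigma=\sigma(M)$. Let $z$ be a cycle of weighted area $w$
representing $x$. By the coarea formula, we can move the tori
$\partial V$ inside their collars, by a uniformly bi-Lipschitz radial
isotopy, so that $z$ meets them transversely in 1-cycles $z_V$ whose
weighted lengths $w_V$ satisfy $\sum_Vw_V\leq Cw$.

We first bound the periods of $x$ on $\partial V$. The closed geodesics
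parallel to $e_i$ fill $\partial V$ and form a family of width
$a/|e_i|$. Each of them, if generic, meets $z_V$ with total weight at
least $|x(e_i)|$. Therefore
$$|x(e_i)|\leq w_V|e_i|/a.$$
Let $\omega_V\in H^1(\partial V;\Qq)$ be the class whose value on $e_i$
is a lift of $x(e_i)$ to $[-1/2,1/2]$. Since $x(\mu)=0$, the number
$j_V=\omega_V(\mu)$ is an integer. By \eqref{basis} and \eqref{tube},
\begin{equation}\label{jv}
|j_V|\leq C\,w_V|\mu|/a\leq C\,w_V/\sqrt{a\ell}\leq C\,w_V/\sqrt\sigma.
\end{equation}

Next we shrink the boundary of $N$ to bounded size. Deform the flat
metric of $\partial V$ so that $e_1$ and $e_2$ become orthogonal, and
then change their lengths to $1$ at a bounded exponential rate. This is
a path of flat metrics $g_t$, $0\leq t\leq t_V$, with $g_t\leq Cg_0$
and, by \eqref{tube} and \eqref{basis},
$$t_V\leq C\,(1+|\log a|)\leq C/\sqrt\sigma.$$
Attach $\partial V\times[0,t_V]$, with the metric $g_t+dt^2$, to $N$
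along each $\partial V$, and smooth the junctions. The resulting
manifolds $N'\cong N$ again have uniformly bounded geometry, and their
boundary components are unit square tori. The chain
$$(z\cap N)+\sum_V\pm\,z_V\times[0,t_V]$$
is a relative cycle of $N'$ dual to the restriction of $x$. Its
weighted area is at most $w+C\sum_V w_Vt_V\leq Cw/\sqrt\sigma$. Thus,
on a triangulation of $N'$ as in Section \ref{tubes}, the class $x$ is
represented by a cocycle $c$ with $|c|\leq Cw/\sqrt\sigma$. We take the
edges shorter than $1/10$.

Each boundary torus of $N'$ carries a bounded number of simplices. Let
$u_V$ be the sum of $|c(e)|$ over its edges. The classes $e_i$ are
represented by edge loops of bounded length, so $|x(e_i)|\leq Cu_V$.
Consequently $\omega_V$ is represented by a rational cocycle $c_V$
whose values have modulus less than $\min(1/4,Cu_V)$ if $u_V>0$, and by
$c_V=0$ otherwise. Indeed, integrate the linear form in the class
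$\omega_V$ over the edges and approximate by a cohomologous rational
cocycle. On the torus, $c-c_V$ is the coboundary of a 0-cochain with
values in $\Qq/\Zz$. Summing along edge paths from one vertex, we can
choose these values within $Cu_V$ of $0$. Extend the 0-cochain by zero
to the interior vertices and subtract its coboundary from $c$. After
doing this for all $V$, we still have $|c|\leq Cw/\sqrt\sigma$, and $c$
agrees with $c_V$ on the boundary.

Lemma \ref{cocycle} now gives a lift of $x$ over $N$ of cost at most
$Cw/\sqrt\sigma+\varepsilon$, restricting to $\omega_V$ on each
$\partial V$. By Lemma \ref{torus} it extends over $V$ at the cost
$3|j_V|/2$. We obtain a lift over $M$ of a class that agrees with $x$
on $N$, and hence equals $x$. By \eqref{jv} its cost is at most
$Cw/\sqrt\sigma+\varepsilon$. Apply Lemma \ref{lift}, and let
$\varepsilon\to0$ and $w\to A(x)$.
\end{proof}

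\subsection{Remarks}\label{remarks}
1. Lemma \ref{cocycle} is a version of the canonical surfaces
associated with cocycles by Jaco, Rubinstein and Tillmann \cite{jrt}
for $\Zz/2$ and by Hobkirk \cite{ho} for $\Zz/p$. What matters here is
that an edge contributes in proportion to $|c(e)|$, whatever the order
of $c$.

2. We always have $A(x)\leq C\vol(M)$. Represent $x$ over $N$ by a
cycle in the dual 2-skeleton. Its weighted area and the weighted length
of its boundary are at most $C\vol(M)$. Join the boundary to the cores
of the tubes by radial segments. The area swept out is at most the
length of the boundary. The 1-cycle obtained in each core is
null-homologous there, because $x$ is defined on $M$, and so it bounds
a chain of zero area. Thus Theorem \ref{above} gives
$\theta\leq C\vol(M)/\sqrt{\sigma(M)}$. This makes the bound of
\cite[Theorem 3.3]{tu} explicit for hyperbolic manifolds.

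\section{Classes of order two}\label{s5}

\subsection{The numbers $n_V$}
Let $V$ be a tube. Call a slope $\beta$ on $\partial V$ \emph{even} if
it is congruent to the meridian modulo $2$. Glue to $V$ a solid torus
$V'$ with meridian $\beta$. The resulting lens space (or
$S^1\times S^2$) has a unique non-zero class in $H_2(\,\cdot\,;\Zz/2)$.
Let $n_V(\beta)$ be the least value of $b$ for a surface representing
it. Bredon and Wood \cite{bw} computed this number by a continued
fraction. The minimum is attained by a connected surface that meets
$V'$ in one meridian disk \cite{bw,ru}.

Two slopes with intersection number $2$ cobound a twice punctured
projective plane in $\partial V\times[0,1]$. If $\alpha\neq\beta$ are
even, Euclidean division gives a slope $\beta'$ with
$|\beta\cdot\beta'|=2$ and $|\alpha\cdot\beta'|<|\alpha\cdot\beta|$.
Such a slope is again even. By induction,
$|n_V(\alpha)-n_V(\beta)|\leq|\alpha\cdot\beta|/2$.

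Let $\alpha_V$ be a shortest even slope on $\partial V$, and put
$n_V=n_V(\alpha_V)$. The flat torus $\partial V$ and its meridian are
determined by the complex length of the core, so $n_V$ is computed from
that length. One of $e_1,e_2,e_1+e_2$ is even, and therefore
$|\alpha_V|\leq Ca$ by \eqref{basis}. Since
$|\alpha_V\cdot\beta|\leq|\alpha_V|\,|\beta|/a$, every even slope
satisfies
\begin{equation}\label{slope}
|n_V(\beta)-n_V|\leq C\,|\beta|.
\end{equation}

\subsection{The estimate}
Let $2x=0$. Call a tube \emph{odd} if $x$ is non-zero on its core, and
put
$$E(x)=A(x)+\sum_{V\ \mathrm{odd}}n_V.$$
Consider a surface dual to $x$ near $\partial V$ and transverse to it.
The number of essential curves of intersection is odd exactly when $V$
is odd. In that case their slope is even, because $x(\mu)=0$.

\begin{thm}\label{two}
There is a constant $C$ such that for every closed hyperbolic
3-manifold $M$ and every $x\in H_2(M;\Qq/\Zz)$ with $2x=0$,
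$$C^{-1}E(x)-1\leq\theta(x)\leq C\,E(x).$$
\end{thm}

\begin{proof}
We begin with the left inequality. Take a minimizing surface $\Sigma$
as in Lemma \ref{closed}. Its spheres and tori are null-homologous and
can be discarded. The other orientable components satisfy
$b\leq2\chi_-$. Hence $b(\Sigma)\leq4\theta(x)+2$. Join the components
by tubes, which does not change $b$, and minimize area in the isotopy
class.

By Meeks, Simon and Yau \cite[Theorem 1 and Remark 3.27]{msy}, surgeries
along disks transform the terms of a minimizing sequence into surfaces
of the following form. Apart from null-homologous components of small
area, each component is isotopic to one of finitely many disjoint
embedded minimal surfaces, or to the boundary of a regular neighborhood
of one of them. Keeping the minimal surfaces that occur with odd
multiplicity, we obtain an embedded minimal surface $\Sigma'$ in the
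class $x$ with $b(\Sigma')\leq b(\Sigma)$. Its curvature is at most
$-1$, so $\area(\Sigma')\leq2\pi\,b(\Sigma)$.

By the coarea formula, we may move the tori $\partial V$ in their
collars so that $\Sigma'$ meets them transversely in curves of total
length at most $C\,b(\Sigma)$. For an odd tube $V$, let $\beta_V$ be
the slope of the essential curves. Cap off $\Sigma'\cap V$ by disjoint
disks in the solid torus $V'$ with meridian $\beta_V$. The resulting
closed surface meets the core of $V$ an odd number of times. Its number
$b$ is the rank of the modulo $2$ intersection form of
$\Sigma'\cap V$, so this rank is at least $n_V(\beta_V)$. The
subsurfaces $\Sigma'\cap V$ are disjoint, and hence the ranks add up to
at most $b(\Sigma')$. By \eqref{slope},
$$\sum_{V\ \mathrm{odd}}n_V\leq b(\Sigma')+C\sum_{V\ \mathrm{odd}}|\beta_V|
\leq C\,(\theta(x)+1).$$
Together with Theorem \ref{below}, this gives
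$E(x)\leq C(\theta(x)+1)$.

For the right inequality, take a cycle of weighted area $w$
representing $x$. On the triangulation of $N$, the class $x$ is
represented by a cocycle $c$ with $|c|\leq Cw$. Write $c=c_0+\delta f$,
where $c_0$ takes values in $\frac12\Zz/\Zz$. For $t\in\Rr/\Zz$, let
$f_t$ be obtained by rounding $f+t$ to the nearest element of
$\frac12\Zz/\Zz$, and put $c_t=c_0+\delta f_t$. For each edge $e$, the
set of $t$ with $c_t(e)\neq0$ has measure $2|c(e)|$. So the average of
$|c_t|$ is $|c|$, and we may assume that $c$ itself takes values in
$\frac12\Zz/\Zz$.

The normal surface that meets once each edge with $c(e)\neq0$ then
consists of at most $Cw$ normal disks. Its boundary has length at most
$Cw$. In each tube, cap off the inessential boundary curves by disks
and pairs of adjacent essential curves by annuli. In an odd tube $V$
one curve remains, of some even slope $\beta_V$. Cap it off by a
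surface realizing $n_V(\beta_V)$. We obtain a closed embedded surface
in the class $x$. It has at most $Cw$ components, and by \eqref{slope}
its $\chi_-$ is at most $Cw+\sum_{V\,\mathrm{odd}}n_V$. Join the
components by tubes, apply Lemma \ref{closed}, and let $w\to A(x)$.
\end{proof}

\subsection{Remark}
Davies, Juh\'asz, Lackenby and Toma\v sev \cite{djlt} construct
non-orientable spanning surfaces for hyperbolic knots from the thick
part in a similar way. Their formula for the signature also has
corrections coming from the odd short geodesics.

\section{Examples}\label{s6}

\subsection{A discontinuity}

\begin{thm}\label{jump}
There are a closed aspherical 3-manifold $M$, a class
$x\in H_2(M;\Qq/\Zz)$ of order two, and a sequence $x_k\to x$ such that
$$\theta(x)=3/2,\qquad\limsup_{k\to\infty}\theta(x_k)\leq1.$$
\end{thm}

The idea is that $\theta$ is invariant under twisting along a torus $F$.
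If $\theta$ were continuous, and $H_1(F)$ had infinite image in
$H_1(M)$, this would force $\theta$ to be invariant under the addition
of rational multiples of $F$. We construct a manifold where it is not.

\begin{proof}
\emph{The manifold.} Let $T=\Rr^2/(2\Zz)^2$, with coordinates
$(\xi,\eta)$. Consider the circles $h_j=\{\eta=j\}$ and
$v_i=\{\xi=i\}$, where $i,j\in\{0,1\}$. Let $h_j$ pass over $v_i$ when
$i+j$ is even, and under it otherwise. This is an alternating diagram
of a four-component link in $T\times[-1,1]$, the square weave. The
interior of its exterior $Q$ is hyperbolic, being made of four regular
ideal octahedra \cite{ckp}. We denote the four tori around the link by
$h_0,h_1,v_0,v_1$ as well. Each has a basis $\lambda,\mu$. Here
$\lambda$ is the blackboard longitude, directed by the increasing
coordinate, and $\mu$ is the positive meridian.

At each crossing, join the two strands by a vertical arc directed
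upwards. The four faces of the diagram, colored black and white as on a
chessboard, give four octagons in $Q$. Their sides lie alternately on
the arcs and on the tori. Since the diagram is alternating, each
octagon can be oriented so that its boundary runs upwards along all
four arcs. Let $B$ and $W$ be the sums of the black and of the white
octagons. They induce opposite orientations on $T$. Thus $B-W$ is a
relative cycle, and it separates the top of $Q$ from the bottom.

On each of the four tori, the sides of the octagons form a graph with
two vertices: the head of one arc and the tail of another. Its four
edges are directed from the head to the tail. In suitable affine
coordinates they are the vectors $(\pm\lambda\pm\mu)/2$. The black
edges form one of the two curves $\lambda\pm\mu$, and the white edges
form the other. The translation by $(1,1)$ preserves the diagram and
the colors. So the black slope is the same on $h_0$ and $h_1$, and also
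on $v_0$ and $v_1$.

Glue $h_0$ to $h_1$ by the affine map with linear part
$(\lambda,\mu)\mapsto(\lambda,-\mu)$ that takes the head to the tail.
Glue $v_0$ to $v_1$ by the affine map with linear part
$(\lambda,\mu)\mapsto(\mu,\lambda)$ that takes the head to the tail.
Both maps reverse the orientation, take the tail to the head, and match
the graphs, reversing the edges. The first exchanges the colors and the
second preserves them. Finally, glue $T\times\{-1\}$ to $T\times\{1\}$
by the identity. Let $M$ be the resulting closed oriented manifold, and
let $F,F',T$ be the three tori along which we have glued, in this
order. They are incompressible, and $M$ is aspherical.

\emph{A folded surface.} The arcs at $(0,0),(0,1),(1,1),(1,0)$ run as
follows:
$$v_0\to h_0,\qquad h_1\to v_0,\qquad v_1\to h_1,\qquad h_0\to v_1.$$
In $M$ they join up, in this order, into a single knot $K$. The
octagons form a simple folded surface $X=B+W$ along $K$, with $i_X=4$.
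The surface $X_\cut$ consists of four octagons glued along eight pairs
of sides. Each octagon contributes $-1$ to the Euler characteristic, so
$\chi_-(X)=4$. As $T$ is disjoint from $K$, property (i) gives
\begin{equation}\label{one}
\theta([X]+sT)\leq1\qquad\text{for all }s\in\Qq.
\end{equation}

\emph{The class $x$.} The two black octagons, glued along the four
arcs, form a connected surface in $Q$ with Euler characteristic $-2$.
It has one boundary curve on each of the four tori. The two curves on
$F'$ coincide in $M$. The two curves on $F$ have slopes $\lambda+\mu$
and $\lambda-\mu$. Join them by a twice punctured projective plane in a
collar of $F$. We get a closed connected surface $\Sigma_0$ with
$\chi(\Sigma_0)=-3$. Let $x$ be its class. By Lemma \ref{closed},
$\theta(x)\leq3/2$.

Let $\Sigma$ be any closed surface representing $x$. Surgeries along
disks, which do not increase $\chi_-$, make all the curves of
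$\Sigma\cap(F\cup F'\cup T)$ essential in the tori. We discard the
spheres; there are no projective planes in $M$. Cutting $\Sigma$ along
the tori gives pieces in $Q$, none of which is a disk. Since $Q$ is
hyperbolic, none is a M\"obius band, and each annulus has both ends on
the same torus. The class $x$ is non-zero on $F$ and on $F'$. So each
of $h_0,h_1,v_0,v_1$ carries an odd number of curves, and therefore
meets a piece with $\chi<0$. A piece with $\chi=-1$ has at most three
boundary curves. Hence $\chi_-(\Sigma)\geq2$. But $\chi_-(\Sigma)$ is
odd, since $\chi(\Sigma)\equiv\chi(\Sigma_0)\pmod2$. Thus
$\chi_-(\Sigma)\geq3$, and $\theta(x)=3/2$.

\emph{Comparison of the two classes.} Let $Q'$ be obtained from $Q$ by
gluing only $v_0$ to $v_1$. This gluing preserves the colors and
reverses the edges, so it respects the upward coorientation of $B-W$.
Hence $B-W$ still separates the top of $Q'$ from the bottom. A generic
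loop $g$ in $Q'$ therefore satisfies $g\cdot B=g\cdot W$, and
$$[X](g)=\tfrac14(g\cdot B+g\cdot W)=\tfrac12\,g\cdot B=x(g).$$
So $x-[X]$ vanishes on $H_1(Q')$. It follows that
\begin{equation}\label{diff}
x=x_0+rF,\qquad x_0=[X]+sT,
\end{equation}
for some $r,s\in\Qq$. By \eqref{one}, $\theta(x_0)\leq1$.

\emph{Twisting.} The class of the form $d\xi/2$ on $Q$ vanishes on
$v_0$ and $v_1$. On both $h_0$ and $h_1$ it takes the value $1$ on
$\lambda$ and $0$ on $\mu$. It is compatible with all three gluings,
and so extends to a class $y\in H^1(M;\Zz)$ with $y(\lambda)=1$, where
now $\lambda\subset F$. Let $\tau$ be the homeomorphism of $M$
supported in a collar $F\times[0,1]$ and given there by
$(p,t)\mapsto(p+2t\lambda,t)$. With a suitable orientation of $F$, its
$k$-th power acts on $H^1(M;\Qq/\Zz)$ by
$$z\mapsto z+k\,z(2\lambda)\,F.$$
Since $x_0(2\lambda)=x(2\lambda)=0$, it takes $x_0+\frac r{2k}y$ to
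$x_k=x+\frac r{2k}y$. The function $\theta$ is invariant under
homeomorphisms. By the semi-continuity (ii),
$$\limsup_{k\to\infty}\theta(x_k)
=\limsup_{k\to\infty}\theta\Big(x_0+\frac r{2k}\,y\Big)
\leq\theta(x_0)\leq1.$$
As $x_k\to x$, this completes the proof.
\end{proof}

\subsection{L-spaces with the same Floer homology}
Ni and Wu \cite{nw} proved that for a rational homology sphere $M$,
\begin{equation}\label{niwu}
1+\theta(x)\geq\max_{\mathfrak s}\,
\big(d(M,\mathfrak s+u)-d(M,\mathfrak s)\big).
\end{equation}
Here $d$ is the correction term and $u\in H^2(M)$ is the Bockstein of
$x$. They showed that equality holds for Floer simple knots in
L-spaces, apart from the truncation in $\chi_-$, and observed that it
fails in general. The next theorem shows that no other formula in terms
of Heegaard Floer homology can compute $\theta$. Recall that the Floer
homology of an L-space, in all its versions, is determined by the
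correction terms.

\begin{thm}\label{floer}
For every $m\geq2$ there are L-spaces $M_1,M_2$ and a bijection
$\mathrm{Spin}^c(M_1)\to\mathrm{Spin}^c(M_2)$, affine over an
isomorphism $H^2(M_1)\to H^2(M_2)$ and preserving the correction terms,
with the following property. All classes of order two in $M_1$ have
$\theta\leq m/2-1$, while some class of order two in $M_2$ has
$\theta\geq3m/2-1$.
\end{thm}

\begin{proof}
Let $K_1$ be the $(2,3)$-cable of the right-handed trefoil, and let
$K_2$ be the $(3,4)$ torus knot. Both are L-space knots of genus $3$,
the first by Hedden \cite{he}. Both have the Alexander polynomial
$t^3-t^2+1-t^{-2}+t^{-3}$. Let $Y_i$ be the result of $6$-surgery on
$K_i$. Since $6\geq2\cdot3-1$, these are L-spaces. Their correction
terms, indexed affinely by $\Zz/6$, are determined by the Alexander
polynomial \cite{os2}. Let $M_i$ be the connected sum of $m$ copies of
$Y_i$. Correction terms are additive, so the required bijection exists.

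The knot $K_1$ bounds a M\"obius band with boundary slope $6$. Thus the
class of order two in $Y_1$ is represented by a projective plane. Every
class of order two in $M_1$ is represented by at most $m$ projective
planes joined by tubes. By Lemma \ref{closed} it has
$\theta\leq(m-2)/2$.

The manifold $Y_2$ is Seifert fibred with exceptional fibres of orders
$3,4,6$ \cite{mo}. It is aspherical and contains no projective plane.
Its class of order two is represented by a Seifert surface of $K_2$,
followed by three twice punctured projective planes through the slopes
$0,2,4,6$, and a meridian disk. This surface has odd Euler
characteristic. So every surface in that class has a component with odd
Euler characteristic, and hence has $b\geq3$.

Let $x$ be the sum of these classes over the summands of $M_2$, and
take a minimizing surface $\Sigma$ as in Lemma \ref{closed}. Its
orientable components are null-homologous, so we may assume that
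$\Sigma$ is connected. Surgeries along disks make it disjoint from the
summing spheres without increasing $b$. Each summand then contains a
surface in its non-zero class. Therefore $b(\Sigma)\geq3m$ and
$\theta(x)\geq(3m-2)/2$.
\end{proof}

In particular, the two sides of \eqref{niwu} differ by at least $m$ for
this class in the L-space $M_2$.

\subsection{The exponent in Theorem \ref{above}}
Let $M_k$ be obtained by $2k$-surgery on the figure eight knot, and let
$x$ be its class of order two. For large $k$, the manifold $M_k$ is
hyperbolic of bounded volume, and $\sigma(M_k)$ is comparable with
$k^{-2}$ \cite{nz}. By Remark 2 of Section \ref{remarks}, $A(x)$ is
bounded. The correction terms of $M_k$ are those of $2k$-surgery on the
unknot, namely $((2k-2i)^2-2k)/8k$ for $0\leq i<2k$. Comparing $i=0$
with $i=k$ in \eqref{niwu}, we get $\theta(x)\geq k/2-1$. Hence
$$\theta(x)\geq C^{-1}\sigma(M_k)^{-1/2}A(x)$$
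for large $k$, and the exponent $1/2$ is optimal.

\section{Miscellaneous}\label{s7}

\subsection{Maps and singular surfaces}
Let $M$ be closed and hyperbolic. By Theorems \ref{below} and
\ref{above}, every continuous map $f$ of a simple folded surface $X$
into $M$ satisfies
$$\theta(f_*[X])\leq C\,\sigma(M)^{-1/2}\,\chi_-(X)/i_X.$$
In particular, $\theta_M(f_*x)\leq C\sigma(M)^{-1/2}\,\theta_{M'}(x)$
for every map $f:M'\to M$ from an orientable 3-manifold $M'$. This is a
coarse form of Gabai's theorem on singular surfaces \cite{ga}.

The exact form fails even for aspherical manifolds. In \eqref{diff} we
can take $r,s\in\frac14\Zz$, since $4(x-[X])=0$. So $X$, together with
parallel copies of $F$ and $T$, is an immersed simple folded surface in
the class $x$ with $\chi_-/i_X=1$, whereas $\theta(x)=3/2$.

\subsection{The triangle inequality}
Since $A$ is subadditive, \eqref{main} gives
$$\theta(x+y)\leq C\,\sigma(M)^{-1/2}\,(\theta(x)+\theta(y))$$
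for closed hyperbolic $M$.

For general $M$, no additive constant restores the triangle inequality,
and the jumps of $\theta$ can be arbitrarily large. Take the connected
sum of $m$ copies of the manifold of Theorem \ref{jump}. Write
$\mathbf x,\mathbf x_0,\mathbf x_k$ for the sums of $x,x_0,x_k$ over
the summands. By Lemma \ref{lift},
$$\theta(\mathbf x_0)\leq2m-1,\qquad
\limsup_{k\to\infty}\theta(\mathbf x_k)\leq2m-1.$$
The class $\mathbf x-\mathbf x_0$ is carried by tori, so
$\theta(\mathbf x-\mathbf x_0)=0$.

On the other hand, let $\Sigma$ represent $\mathbf x$ and have one
non-orientable component. Surger it off the summing spheres. Each
summand then contains a surface with $\chi_-\geq3$ and odd Euler
characteristic, and hence a non-orientable component. So at least $m-1$
of the surgeries split a component into two non-orientable ones. There
are no projective planes, so each of these surgeries lowers $\chi_-$ by
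$2$. Thus $\chi_-(\Sigma)\geq3m+2(m-1)$, and
$\theta(\mathbf x)\geq5m/2-1$.

\subsection{Open questions}
Does Theorem \ref{two} extend to classes of arbitrary order, with
$n_V$ replaced by the value of $1+\theta$ on the corresponding class in
a lens space? Our lower bound uses embedded minimal surfaces, and we
have no substitute for them when three or more sheets meet along the
singular circle. Such an extension could remove the factor
$\sigma(M)^{-1/2}$ from the triangle inequality above, at the price of
an additive constant.

The manifold of Theorem \ref{jump} contains incompressible tori, and
the proof depends on them. Is $\theta$ continuous for hyperbolic
manifolds?

\end{document}
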